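\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\boxicity}{\textsc{Boxicity}\xspace}
\DeclareMathOperator{\bx}{box}
\newcommand{\claimtext}[1]{\begin{minipage}[c]{0.82\textwidth}\em #1\end{minipage}}

\title{Boxicity and cluster vertex deletion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has boxicity at most $d$ if it is the intersection graph of
axis-parallel boxes in $\mathbb R^d$. Deciding this is NP-complete, but
Bruhn, Chopin, Joos and Schaudt showed that the problem is fixed-parameter
tractable in the cluster vertex deletion number~$k$, and that it has a kernel
on $2^{2^{O(k)}}$ vertices.

We give a short, self-contained proof of both statements. It rests on one
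observation: an order-preserving change of coordinates squeezes two similarly
placed clusters into the boxes of one of them.
\end{abstract}

\section{Introduction}

The \emph{boxicity} $\bx(G)$ of a graph $G$, a notion due to
Roberts~\cite{roberts}, counts the dimensions needed to realize $G$ as an
intersection graph of axis-parallel boxes. The problem \boxicity asks whether
$d$ dimensions are enough for a given graph.

This problem is NP-complete (Cozzens~\cite{cozzens}), even for $d=3$
(Yannakakis~\cite{yannakakis}) and for $d=2$
(Kratochv\'il~\cite{kratochvil}). Attention has therefore turned to parameters
that restrict the structure of the input. Our purpose is to give a simpler
proof of the following result.

\begin{theorem}[Bruhn, Chopin, Joos and Schaudt~\cite{bcjs}]\label{mainthm}
With the cluster vertex deletion number of the input graph as parameter,
\boxicity has a fixed-parameter algorithm.
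\end{theorem}

Here, a \emph{cluster graph} is a graph all of whose components are complete,
and the \emph{cluster vertex deletion number} of $G$ is the size of a smallest
vertex set $X$ for which $G-X$ is a cluster graph. We also recover the kernel
bound of~\cite{bcjs}. The proof relies on no result from the literature.

Where does the difficulty lie? One wants to delete a component of $G-X$, a
\emph{cluster}, whenever many others look just like it. To justify this, room
for the deleted cluster has to be found in a box representation of the rest.
In~\cite{bcjs}, the representation is first brought into a normal form, and a
slightly shifted copy of some cluster is then shown to avoid the original.
We instead take \emph{two} clusters and squeeze them together into the boxes
of one. As the order of the coordinates is preserved, the two clusters still
relate correctly to each other and to~$X$. As they occupy no new space, they
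meet no other cluster. Nothing else needs to be checked.

\medskip
Theorem~\ref{mainthm} was preceded by algorithms of Adiga, Chitnis and
Saurabh~\cite{acs} for the vertex cover number and of Ganian~\cite{ganian} for
the twin cover number. Our proof keeps the reduction rules of~\cite{bcjs}, of
which the removal of twins goes back to~\cite{ganian}. The pigeonhole argument
that selects two similarly placed clusters is also from~\cite{bcjs}. The new
part is the squeezing, which replaces the remainder of their geometric
argument.

We know of one other route to Theorem~\ref{mainthm}. Depian, Ganian,
Greilhuber, Gr\"undel and Wietheger~\cite{snp} recently proved a metatheorem
for Strict NP and deduced that \boxicity is fixed-parameter tractable in the
treedepth. This implies Theorem~\ref{mainthm}, because a graph of cluster
vertex deletion number $k$ has treedepth at most $k+2^k$ once twins are
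removed. Their result is far more general, but its proof uses
well-quasi-ordering and Ramsey arguments and gives no closed-form bound in the
parameter. The related Ramsey pruning of Depian, Fink, Ganian and
Surianarayanan~\cite{pruning}, devised for linear layouts, rebuilds the whole
solution from three homogeneous groups of components and leads to kernels of
tower-type size.

\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} contains
the proof. In Section~\ref{sec:discussion} we compare it with the original one
and point out where the method stops.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph terminology.}
Graphs are finite and simple, and $N(v)$ is the set of neighbours of a
vertex~$v$. The cluster graphs are exactly the graphs with no induced path on
three vertices.

\paragraph{Parameterized complexity.}
A \emph{fixed-parameter algorithm} solves instances of size $n$ and parameter
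$k$ in time $f(k)\cdot n^{O(1)}$, for some computable~$f$. A \emph{kernel} is
an equivalent instance, found in polynomial time, whose parameter is at most
$k$ and whose size is bounded by a computable function of~$k$.

\paragraph{Problem definition.}
A \emph{$d$-box representation} $B$ of $G$ consists of boxes
\[
B_v=[\ell_1(v),r_1(v)]\times\dots\times[\ell_d(v),r_d(v)],\qquad v\in V(G),
\]
such that distinct vertices are adjacent precisely when their boxes meet.
An instance $(G,d)$ of \boxicity is positive if such a representation exists.
We call $\ell_i(v)$ and $r_i(v)$ the left and right \emph{endpoint} of $v$ in
dimension~$i$.

Two boxes $B_u,B_v$ meet if and only if $\ell_i(u)\le r_i(v)$ and
$\ell_i(v)\le r_i(u)$ for all~$i$. Hence only the order of the endpoints in
each dimension matters. After enlarging the boxes slightly and rescaling, we
may suppose that the endpoints in each dimension are distinct and lie in
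$(0,1)$. Passing to an induced subgraph never increases the boxicity.

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

We derive the theorem from a kernel.

\begin{lemma}\label{kernellem}
Given a graph $G$ of cluster vertex deletion number $k$, one can find in
polynomial time an induced subgraph $G'$ on at most $2^{2^{O(k)}}$ vertices
such that $\bx(G')=\bx(G)\le 3k+1$.
\end{lemma}

Indeed, we may then compute $\bx(G')$ by trying, for $d=1,2,\dots$, all
assignments of boxes with endpoints in $\{1,\dots,2|V(G')|\}$. The time this
takes is bounded by a computable function of~$k$.

For the next two lemmas, let $X$ be a set of $m$ vertices such that $G-X$ is a
cluster graph. The first is an instance of the classical fact that one extra
vertex costs at most one extra dimension~\cite{roberts}.

\begin{lemma}\label{dimlem}
The boxicity of $G$ is at most $m+1$.
\end{lemma}
\begin{proof}
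Number the clusters $1,\dots,t$. In the first dimension, assign $[j,j]$ to the
vertices of cluster $j$ and $[0,t]$ to those of~$X$. For each $x\in X$, add a
dimension in which $x$ receives $[0,0]$, its neighbours $[0,1]$, and all other
vertices $[1,1]$. The first dimension separates exactly the pairs from
different clusters, and the dimension of $x$ separates exactly the non-adjacent
pairs containing~$x$.
\end{proof}

Call two vertices \emph{twins} if they lie in the same cluster and have the
same neighbours in~$X$. Deleting one of them preserves the boxicity, since it
can be put back with a copy of the other's box.

The \emph{type} of a cluster $C$ is the set $\{N(v)\cap X: v\in C\}$, so there
are at most $2^{2^m}$ types. If there are no twins, then each cluster has at
most $2^m$ vertices, and the vertices of two clusters of the same type
\emph{correspond} bijectively by way of their neighbourhoods in~$X$. Put
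\[
M=(2m+1)^{2^{m+1}(m+1)}.
\]

\begin{lemma}\label{squeezelem}
Suppose that $G$ has no twins, and that a cluster $C^*$ shares its type with
more than $M$ other clusters. Then $\bx(G-C^*)=\bx(G)$.
\end{lemma}
\begin{proof}
Let $H=G-C^*$ and $d=\bx(H)$. Take a $d$-box representation $B$ of $H$ with
distinct endpoints in $(0,1)$. We have to turn it into one of~$G$.

In each dimension, the endpoints of $X$ cut $(0,1)$ into $2m+1$ open
intervals, the \emph{gaps}. By Lemma~\ref{dimlem}, a cluster has at most
$2d\cdot2^m\le 2^{m+1}(m+1)$ endpoints in total, and so there are at most $M$
ways of assigning them to gaps. By the pigeonhole principle, $H$ contains
distinct clusters $C,C'$ of the type of $C^*$ such that
\begin{equation}\label{samegaps}
\claimtext{for corresponding vertices $v\in C$, $v'\in C'$ and every $i$, the
endpoints $\ell_i(v),\ell_i(v')$ share a gap, and so do $r_i(v),r_i(v')$.}
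\end{equation}

We now squeeze both clusters into the boxes of $C$, as in
Figure~\ref{fig:squeeze}. More precisely, we show that
\begin{equation}\label{squeeze}
\claimtext{$H$ has a $d$-box representation $\tilde B$ with $\tilde B_x=B_x$
for all $x\in X$, and with $\tilde B_v\cup\tilde B_{v'}\subseteq B_v$ for all
$v\in C$.}
\end{equation}
Consider a dimension~$i$. Since $C$ is a clique, each of its left endpoints
precedes each of its right endpoints. Every gap $J$ therefore contains a
non-empty open interval $\tilde J$ that lies after all left endpoints of $C$
in $J$ and before all right endpoints of $C$ in~$J$. Let
$f_i\colon(0,1)\to(0,1)$ fix the endpoints of $X$ and send each gap $J$ onto
$\tilde J$ by an increasing affine map. Then $f_i$ is strictly increasing, so
the boxes
\[
\tilde B_u=\prod_{i=1}^d\,[f_i(\ell_i(u)),f_i(r_i(u))],\qquad u\in V(H),
\]
represent $H$, and those of $X$ have not changed. For $v\in C$, the map $f_i$
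sends the whole gap of $\ell_i(v)$ to the right of $\ell_i(v)$, and the whole
gap of $r_i(v)$ to the left of $r_i(v)$. In view of~\eqref{samegaps}, both
$\tilde B_v$ and $\tilde B_{v'}$ thus lie in~$B_v$, which
is~\eqref{squeeze}.

To represent $G$, give each $v\in C$ the box $\tilde B_v$, and give the
corresponding vertex of $C^*$ the box $\tilde B_{v'}$. Every other vertex $w$,
including those of $C'$, keeps its box~$B_w$. Pairs of vertices outside
$C\cup C^*$ are unaffected. Pairs inside $X\cup C\cup C^*$ are represented
correctly, because there we use $\tilde B$ with $C^*$ in the role of~$C'$.
Any remaining pair consists of a vertex of $C\cup C^*$ and a vertex $w$ of a
third cluster, and so is non-adjacent. The box of the former lies in some
$B_v$ with $v\in C$, and $B_v$ misses~$B_w$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,6.5}{
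  \begin{scope}[xshift=\s cm]
  \draw[fill=black!8] (0,0) rectangle (1,4);
  \draw[fill=black!8] (4,0.2) rectangle (5,3.8);
  \draw[red,thick] (0.7,2.3) rectangle (2.2,3.1);
  \draw[red,thick] (1.6,2.6) rectangle (4.3,3.5);
  \node at (3.1,3.05) {$C'$};
  \end{scope}}
\draw[blue,thick] (0.5,0.5) rectangle (3,1.7);
\draw[blue,thick] (2,0.7) rectangle (4.5,1.9);
\node at (2.5,1.2) {$C$};
\draw[->,thick] (5.3,2) -- (6.2,2);
\begin{scope}[xshift=6.5cm]
\draw[dotted] (0.5,0.5) rectangle (3,1.7);
\draw[dotted] (2,0.7) rectangle (4.5,1.9);
\draw[blue,thick] (0.75,0.783) rectangle (2.667,1.117);
\draw[blue,thick] (2.333,0.839) rectangle (4.25,1.172);
\draw[red,thick] (0.85,1.283) rectangle (2.4,1.506);
\draw[red,thick] (2.2,1.367) rectangle (4.15,1.617);
\node at (3.5,1.0) {\tiny $C$};
\node at (3.5,1.49) {\tiny $C^*$};
\end{scope}
\end{tikzpicture}
\caption{Squeezed copies of $C$ and $C'$ take the place of $C$. The boxes of
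$X$ are grey.}\label{fig:squeeze}
\end{figure}

It only remains to apply the two deletion rules.

\begin{proof}[Proof of Lemma~\ref{kernellem}]
Greedily choose a maximal family of disjoint induced three-vertex paths in
$G$, and let $X$ be the set of their vertices. By maximality, $G-X$ is a
cluster graph. Every set whose deletion leaves a cluster graph meets each of
the paths, whence $m=|X|\le3k$. Lemma~\ref{dimlem} gives $\bx(G)\le3k+1$.

Delete twins one at a time until none are left. Then, as long as some type has
more than $M+1$ clusters, delete one of these clusters. All this takes
polynomial time and, by Lemma~\ref{squeezelem}, preserves the boxicity. The
graph $G'$ that remains has at most
\[
m+2^{2^m}\cdot(M+1)\cdot2^m\le 2^{2^{O(k)}}
\]
vertices.
\end{proof}

\section{Discussion}\label{sec:discussion}

The counterpart of Lemma~\ref{squeezelem} in~\cite{bcjs} (Lemma~10 of the
arXiv version) carries almost all the work of the original proof. The single
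claim~\eqref{squeeze} replaces
\begin{itemize}
\item the distinction between thin and other clusters, and the count of the
thin ones;
\item the normal form obtained by shrinking boxes towards Helly points, and
the proof that it still represents the graph;
\item the choice of a direction and a sufficiently small length for the shift;
and
\item the case analysis showing that the shifted cluster avoids its original.
\end{itemize}
In addition, Lemma~\ref{dimlem} takes the place of the treewidth bound of
Chandran and Sivadasan~\cite{chandran}.

Nothing is lost quantitatively. The kernel size is stated in~\cite{bcjs} as
$k^{2^{O(k)}}$, which is the same as $2^{2^{O(k)}}$. We delete a cluster as
soon as its type has $M+2$ members, whereas~\cite{bcjs} requires
$2(2m+2)^{2^{m+1}(2^m+m+1)}$; the gain in the exponent comes from
Lemma~\ref{dimlem}. The proof is also constructive: undoing the deletions one
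by one turns an optimal representation of $G'$ into an optimal representation
of~$G$.

\medskip
Can other components be squeezed in the same way? Completeness of $C$
enters~\eqref{squeeze} only once, in the choice of $\tilde J$, but it cannot
be dropped. Take $X=\emptyset$ and $d=1$, and let $C$ be an induced
path~$uvw$. In every copy of $C$ whose intervals lie in $B_u$, $B_v$ and $B_w$
respectively, the middle interval covers the space between $B_u$ and~$B_w$.
Any two such copies meet. So our argument does not extend as it stands to the
treedepth result of~\cite{snp}, and it would be interesting to know whether
that result has a similarly direct proof.

\end{document}
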